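\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stable electromagnetic links from a Gaussian integral]{Stable electromagnetic knots and links from a Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bode proved that every link type is formed, for all time, by closed field lines of a null solution of Maxwell's equations in free space, with each component electric or magnetic as prescribed. We give an elementary proof, based on a Gaussian integral and Brouwer's fixed point theorem in the plane. It uses neither real analytic Legendrian links nor holomorphic extension theorems. The field is given by a formula, has finite energy and can be chosen rational in space and time.
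\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many physical fields can be knotted, among them laser beams \cite{dennis} and steady fluid flows \cite{eps}. When the field depends on time, one would like the knot to be \textit{stable}, that is, present with the same knot type at every moment.

For Maxwell's equations, Ra\~nada \cite{ranada} described a solution whose field lines form stable Hopf links. Kedia, Bialynicki-Birula, Peralta-Salas and Irvine \cite{kedia} obtained torus links from a construction of Bateman \cite{bateman}, which turns a holomorphic function $h$ of two variables into a null electromagnetic field. Bode \cite{bode} then showed that all links occur. The purpose of this article is a simpler proof of his theorem.

\begin{theorem}\label{thm:main}
Let $L=L_1\cup\cdots\cup L_n$ be a link in $\mathbb{R}^3$ and let $I\subset\{1,\ldots,n\}$. There is a solution $\mathbf{F}$ of Maxwell's equations in free space which at every time $t\in\mathbb{R}$ has closed field lines $L_1(t),\ldots,L_n(t)$ such that
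\begin{enumerate}
\item $L_j(t)$ is an electric field line if $j\in I$ and a magnetic field line if $j\notin I$;
\item there is an ambient isotopy of $\mathbb{R}^3$ that takes $L_j$ to $L_j(t)$ for all $j$ simultaneously.
\end{enumerate}
Moreover, $\mathbf{F}$ is null, has finite energy, and its components are rational functions of space and time.
\end{theorem}

The set $I$ may be empty or all of $\{1,\ldots,n\}$. Applying the theorem to two separated copies of one link, we also recover the following result of \cite{bode}.

\begin{corollary}
Every link type is formed for all time both by closed electric and by closed magnetic field lines of one and the same null solution.
\end{corollary}

The proof in \cite{bode} prescribes $h$ along a Legendrian link $\Lambda\subset S^3$ so that $\Lambda$ itself corresponds to closed field lines. This requires two substantial results. The first provides a real analytic Legendrian representative of each link type (Rudolph \cite{rudolph}). The second is the interpolation theorem of Burns and Stout \cite{burns}, which extends the prescribed values to a holomorphic function near the closed 4-ball. The refinement to nowhere vanishing fields by Bode and Peralta-Salas \cite{bps} relies on the same two results. In \cite{bode2} the first is replaced by an algorithm and the extension problem is approached through a linear system, whose solvability is left open. It is noted there that it is unknown whether polynomials $h$ suffice to produce every link type.

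We need neither result, because we only ask for closed field lines \textit{near} $\Lambda$. Starting from any smooth Legendrian link, we define $h$ by integrating an exponential kernel along it. A Gaussian integral shows that in a thin tube around each component the field line equation is a small perturbation of a linear saddle, and such an equation always has a periodic solution. The argument tolerates truncating the exponential series, so it also shows that polynomials do suffice.

Several of the ingredients are borrowed. The passage to Legendrian links in $S^3$, and the values that $h$ should have along them, come from \cite{bode}. Nagel \cite{nagel} and Rudin \cite{rudin} constructed holomorphic functions by integrating kernels over complex-tangential submanifolds. Our integral is a simple relative of the Legendrian states of Borthwick, Paul and Uribe \cite{bpu}, whose Gaussian profile is well known (see \cite{paoletti}). Making a knotted orbit hyperbolic so that it survives an approximation is the strategy of Enciso and Peralta-Salas \cite{eps} for Beltrami fields. What we add is the observation that a difference of two such integrals already produces the saddle, so that no extension problem has to be solved.

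Section \ref{sec:background} collects known facts about links, Bateman's construction and Legendrian curves. In Section \ref{sec:leg} we write down the field line equation near a Legendrian knot. Section \ref{sec:proof} contains the formula for $h$ and the proof of Theorem \ref{thm:main}, and Section \ref{sec:disc} comments on the resulting fields.

\section{Mathematical background}\label{sec:background}

\subsection{Knots and links}

A \textit{link} in a 3-manifold is a finite union of disjoint, smoothly embedded circles. Its components are numbered, and all isotopies respect the numbering. By the isotopy extension theorem, two links that are joined by a smooth family of links are ambient isotopic.

We write $\langle p,q\rangle=p_1\overline{q_1}+p_2\overline{q_2}$ for the Hermitian product on $\mathbb{C}^2$, $S^3$ for the unit sphere, and $M=S^3\setminus\{(1,0)\}$. For $p=(z_1,z_2)$ we set
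\[
p^\perp=(-\overline{z_2},\overline{z_1}).
\]
The map $p\mapsto p^\perp$ is conjugate linear and $(p^\perp)^\perp=-p$. If $p\in S^3$, then $p,p^\perp$ is a unitary basis of $\mathbb{C}^2$ with determinant $1$, and $T_pS^3=\mathbb{R}\rmi p\oplus\mathbb{C}p^\perp$.

\subsection{Bateman's construction}

In terms of $\mathbf{F}=\mathbf{E}+\rmi\mathbf{B}$, Maxwell's equations in free space read $\nabla\cdot\mathbf{F}=0$ and $\partial_t\mathbf{F}=-\rmi\nabla\times\mathbf{F}$. The field is \textit{null} if $\mathbf{F}\cdot\mathbf{F}=0$. As in \cite{kedia}, let $r^2=x^2+y^2+z^2$ and
\[
\alpha=\frac{r^2-t^2-1+2\rmi z}{r^2-(t-\rmi)^2},\qquad
\beta=\frac{2(x-\rmi y)}{r^2-(t-\rmi)^2}.
\]
We denote the map $(\alpha,\beta)$ at time $t$ by $\varphi_t:\mathbb{R}^3\to\mathbb{C}^2$. To an entire function $h:\mathbb{C}^2\to\mathbb{C}$ we associate the field
\begin{equation}\label{eq:F}
\mathbf{F}=h(\alpha,\beta)\,\nabla\alpha\times\nabla\beta .
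\end{equation}
The following facts are known \cite{bateman,kedia,bode}. We include the verification for completeness.

\begin{lemma}\label{lem:bateman}
Each $\varphi_t$ is a diffeomorphism from $\mathbb{R}^3$ onto $M$, whose inverse depends smoothly on $t$. The field \eqref{eq:F} is a null solution of Maxwell's equations with finite energy.
\end{lemma}

\begin{proof}
Put $m=1+\rmi(t-z)$, so that $1-\alpha=2m/(r^2-(t-\rmi)^2)\neq0$. The Cayley coordinates $\xi=z_2/(1-z_1)$, $\eta=(1+z_1)/(1-z_1)$ identify $M$ with the hypersurface $\Re\eta=|\xi|^2$. In these coordinates $\varphi_t$ is given by
\[
\xi=\frac{x-\rmi y}{m},\qquad
\eta=(x+\rmi y)\xi+\rmi(t+z)=|\xi|^2+\rmi\big((1+|\xi|^2)z+(1-|\xi|^2)t\big).
\]
Given $t$, $\xi$ and $\Im\eta$, the second equation determines $z$ and then the first determines $x$ and $y$, uniquely and smoothly. This proves the first claim.

Differentiating these expressions gives
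\[
\nabla\xi\times\nabla\eta=m^{-1}\big(1+\xi^2,\ \rmi(\xi^2-1),\ 2\rmi\xi\big)
=\rmi(\partial_t\xi\,\nabla\eta-\partial_t\eta\,\nabla\xi).
\]
Changing from $(\xi,\eta)$ to $(\alpha,\beta)$ multiplies the two outer expressions by the same Jacobian. Hence $\mathbf{F}\cdot\mathbf{F}=0$ and $\mathbf{F}=\rmi\mathbf{G}$, where $\mathbf{G}=h(\alpha,\beta)(\partial_t\alpha\nabla\beta-\partial_t\beta\nabla\alpha)$. Since $h$ is holomorphic, the 2-form $h(\alpha,\beta)\,\rmd\alpha\wedge\rmd\beta$ on spacetime is closed. This says that $\nabla\cdot\mathbf{F}=0$ and $\partial_t\mathbf{F}=\nabla\times\mathbf{G}$, which are Maxwell's equations. Finally, $h$ is bounded on $S^3$ and $\nabla\alpha,\nabla\beta=O(r^{-2})$ for fixed $t$, so $\mathbf{F}=O(r^{-4})$ is square integrable.
\end{proof}

\subsection{Contact structures and Legendrian links}\label{sec:contact}

The planes $\mathbb{C}p^\perp\subset T_pS^3$ form the standard contact structure on $S^3$. A curve $\gamma$ in $S^3$ is \textit{Legendrian} if it is tangent to them, that is, if $\langle\gamma',\gamma\rangle=0$.

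We use one textbook fact from contact topology, which is also the starting point of \cite{bode}: \textit{every knot in a contact 3-manifold is isotopic to a smooth Legendrian knot} \cite[Theorem 3.3.1]{geiges}. Applied in disjoint tubular neighbourhoods of the components, it shows that every link in $M$ is isotopic in $M$ to a smooth Legendrian link.

\section{Legendrian field lines}\label{sec:leg}

The field lines of \eqref{eq:F} at all times are described by two fixed vector fields on $S^3$. This observation is due to Bode \cite{bode} (see also \cite[Section 2]{bps}). Here is a direct proof.

\begin{lemma}\label{lem:lines}
For $\varepsilon\in\{1,\rmi\}$ let $W_\varepsilon(p)=\varepsilon\,\overline{h(p)}\,p^\perp$, and let $K\subset M$ be a non-constant periodic orbit of $W_\varepsilon$. Then for every $t$ the curve $\varphi_t^{-1}(K)$ is a closed field line of \eqref{eq:F} at time $t$. It is electric if $\varepsilon=1$ and magnetic if $\varepsilon=\rmi$.
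\end{lemma}

\begin{proof}
Let $\Omega$ be the restriction of $h\,\rmd z_1\wedge\rmd z_2$ to $S^3$. For $\lambda\in\mathbb{R}$ and $c,c'\in\mathbb{C}$ we have
\[
\Omega_p(cp^\perp,\ \rmi\lambda p+c'p^\perp)=-\rmi\lambda c\,h(p).
\]
On $K$ we have $h\neq0$, so $\Re\Omega$ and $\Im\Omega$ are non-zero there. Taking $c=\varepsilon\overline{h(p)}$ shows that $W_1$ lies in the kernel of $\Re\Omega$ and $W_\rmi$ in the kernel of $\Im\Omega$. On the other hand, $(\varphi_t^*\Omega)(X,Y)=\mathbf{F}\cdot(X\times Y)$ for $X,Y\in\mathbb{R}^3$. Along $\varphi_t^{-1}(K)$ the fields $\mathbf{E}$ and $\mathbf{B}$ are therefore non-zero and span the kernels of $\varphi_t^*\Re\Omega$ and $\varphi_t^*\Im\Omega$. So their pushforwards by $\varphi_t$ are non-zero real multiples of $W_1$ and $W_\rmi$, respectively.
\end{proof}

Now let $\gamma:\mathbb{R}/\ell\mathbb{Z}\to S^3$ be a Legendrian knot, parametrised by arc length $s$. Then $\gamma,\gamma'$ is a unitary basis of $\mathbb{C}^2$, and
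\begin{equation}\label{eq:frame}
\gamma'=b\,\gamma^\perp,\qquad \gamma''=-\gamma+\rmi k\,\gamma'
\end{equation}
for smooth functions $b$ and $k$ with $|b|=1$ and $k$ real. The second equation follows by differentiating $\langle\gamma',\gamma\rangle=0$ and $\langle\gamma',\gamma'\rangle=1$. The vectors $\rmi\gamma$ and $\rmi\gamma'$ span the normal plane of the knot in $S^3$. For small real $u$ and $v$, the formula
\begin{equation}\label{eq:tube}
P(s,u,v)=a\,\gamma(s)+\rmi v\,\gamma'(s),\qquad a=\sqrt{1-u^2-v^2}+\rmi u,
\end{equation}
thus defines coordinates on a tubular neighbourhood of the knot.

\begin{lemma}\label{lem:ode}
Put $g=\varepsilon\,\overline{h(P)\,b(s)}$. In the coordinates \eqref{eq:tube}, the flow of $W_\varepsilon$ is given by
\begin{equation}\label{eq:ode}
\dot s=\frac{\Re(g\bar a)}{\Re a-kv},\qquad
\dot u=v\,(\dot s+\Re g),\qquad
\dot v=\Im(g\bar a)-u\dot s .
\end{equation}
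\end{lemma}

\begin{proof}
By \eqref{eq:frame} we have $\gamma^\perp=\bar b\gamma'$ and $(\gamma')^\perp=-\bar b\gamma$, and therefore
\[
W_\varepsilon(P)=\rmi gv\,\gamma+g\bar a\,\gamma',\qquad
\dot P=(\dot a-\rmi v\dot s)\,\gamma+\big(\rmi\dot v+(a-kv)\dot s\big)\,\gamma'.
\]
Set these equal. The real and imaginary parts of the coefficient of $\gamma'$ give $\dot s$ and $\dot v$. The imaginary part of the coefficient of $\gamma$ gives $\dot u$.
\end{proof}

\section{The proof of the theorem}\label{sec:proof}

Let $\Lambda=\Lambda_1\cup\cdots\cup\Lambda_n\subset M$ be a smooth Legendrian link, with $\gamma_j$, $\ell_j$ and $b_j$ defined for each component as above. Set $\varepsilon_j=1$ for $j\in I$ and $\varepsilon_j=\rmi$ for $j\notin I$. For $N\in\mathbb{N}$ we define the entire function
\begin{equation}\label{eq:G}
G_N(p)=\sqrt{\frac{N}{2\pi}}\ \sum_{j=1}^n\varepsilon_j\int_0^{\ell_j}\overline{b_j(s)}\;\rme^{N(\langle p,\gamma_j(s)\rangle-1)}\,\rmd s .
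\end{equation}
We will show that $h=2G_N-G_{3N}$ produces the desired field lines when $N$ is large. We work near one component at a time and drop its index $j$.

\begin{lemma}\label{lem:gauss}
As $N\to\infty$, uniformly for all $s$ and all $u,v$ with $N|u|\le3$ and $Nv^2\le3$,
\[
G_N(P(s,u,v))=\varepsilon\,\overline{b(s)}\;\rme^{N(\rmi u-v^2)}+o(1).
\]
\end{lemma}

\begin{proof}
For $p,q\in S^3$ we have
\begin{equation}\label{eq:modulus}
\big|\rme^{N(\langle p,q\rangle-1)}\big|=\rme^{-N|p-q|^2/2}.
\end{equation}
The point $P=P(s,u,v)$ satisfies $|P-\gamma(s)|\le C/\sqrt N$ for a constant $C$. Hence the other components of $\Lambda$ contribute an exponentially small amount to $G_N(P)$. The contribution of $\gamma$ is
\begin{equation}\label{eq:rescaled}
\frac{\varepsilon}{\sqrt{2\pi}}\int_{|\tau|\le\ell\sqrt N/2}\overline{b(s+\sigma)}\;\rme^{N(\langle P,\gamma(s+\sigma)\rangle-1)}\,\rmd\tau,
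\qquad\text{where }\sigma=\frac{\tau}{\sqrt N}.
\end{equation}
Since $\gamma$ is an embedding, there is $c>0$ with $|\gamma(s+\sigma)-\gamma(s)|\geq c|\sigma|$ for all $s$ and $|\sigma|\le\ell/2$. Thus $N|P-\gamma(s+\sigma)|^2\ge c^2\tau^2/2-C^2$. By \eqref{eq:modulus}, the integrand is bounded by the integrable function $\rme^{C^2/2-c^2\tau^2/4}$, independently of $N$, $s$, $u$ and $v$.

Taylor's formula and \eqref{eq:frame} give
\[
\langle\gamma(s),\gamma(s+\sigma)\rangle=1-\tfrac12\sigma^2+O(|\sigma|^3),\qquad
\langle\gamma'(s),\gamma(s+\sigma)\rangle=\sigma+O(\sigma^2),
\]
and $a=1+\rmi u-\frac12v^2+O(N^{-2})$. So, uniformly in $s,u,v$ and for $\tau$ in any bounded interval,
\[
N\big(\langle P,\gamma(s+\sigma)\rangle-1\big)=N\big(\rmi u-\tfrac12v^2\big)+\rmi\sqrt N\,v\tau-\tfrac12\tau^2+O(N^{-1/2}),
\]
and $b(s+\sigma)=b(s)+o(1)$. The tails of the integral are uniformly small by the bound above. Up to a uniform error $o(1)$, the expression \eqref{eq:rescaled} therefore equals
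\[
\varepsilon\,\overline{b(s)}\;\rme^{N(\rmi u-v^2/2)}\,\frac1{\sqrt{2\pi}}\int_{\mathbb{R}}\rme^{\rmi\sqrt Nv\tau-\tau^2/2}\,\rmd\tau
=\varepsilon\,\overline{b(s)}\;\rme^{N(\rmi u-v^2)}.\qedhere
\]
\end{proof}

The closed field lines will come from the following standard property of saddles. Note that the hypothesis on the perturbation does not involve the rate $\mu$.

\begin{lemma}\label{lem:saddle}
Let $\mu,\delta>0$ and $Q=[-\delta,\delta]^2$. If $R_+,R_-:\mathbb{R}/\ell\mathbb{Z}\times Q\to[-\delta,\delta]$ are smooth, then the system
\begin{equation}\label{eq:saddle}
\frac{\rmd X_\pm}{\rmd s}=\mu\big(\pm X_\pm+R_\pm(s,X)\big),\qquad X=(X_+,X_-),
\end{equation}
has an $\ell$-periodic solution with values in $Q$.
\end{lemma}

\begin{proof}
Extend $R_\pm$ to all $X\in\mathbb{R}^2$ by composing with the nearest point projection onto $Q$. The extensions are Lipschitz and bounded by $\delta$, so solutions exist for all $s$ and depend continuously on $X(0)$. By variation of constants,
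\[
X(\ell)=AX(0)+\Psi(X(0)),\qquad A=\operatorname{diag}(\rme^{\mu\ell},\rme^{-\mu\ell}),
\]
where $\Psi:\mathbb{R}^2\to\mathbb{R}^2$ is continuous and bounded. The map $(1-A)^{-1}\Psi$ sends a large closed disc into itself and has a fixed point by Brouwer's theorem. The solution starting at this point is $\ell$-periodic. Where $|X_\pm|$ attains its maximum, the derivative of $X_\pm$ vanishes, so that $|X_\pm|=|R_\pm|\le\delta$. Hence the solution stays in $Q$ and solves the original system.
\end{proof}

\begin{proposition}\label{prop}
Let $N$ be sufficiently large and let $h$ be any entire function with
\begin{equation}\label{eq:h}
|h-(2G_N-G_{3N})|\le 1/N\quad\text{on }S^3.
\end{equation}
Then $\Lambda$ is isotopic in $M$ to a link $K=K_1\cup\cdots\cup K_n$ in which each $K_j$ is a non-constant periodic orbit of $W_{\varepsilon_j}$.
\end{proposition}

\begin{proof}
Near a component of $\Lambda$ we rescale the coordinates \eqref{eq:tube} by
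\[
U=Nu,\qquad V=\sqrt{2N}\,v,\qquad X_\pm=U\pm V,
\]
and consider the tube $T=\{|X_+|\le\delta,\ |X_-|\le\delta\}$, where $\delta\in(0,1]$ will be fixed below. On $T$ we have $|U|,|V|\le\delta$. For large $N$ the tubes around the different components are embedded, disjoint and contained in $M$. In what follows, the constants in $O(\delta^2)$ are absolute, and $o(1)$ tends to $0$ as $N\to\infty$, uniformly on $T$ and in $h$.

Put $w=\rme^{N(\rmi u-v^2)}=\rme^{\rmi U-V^2/2}=1+\rmi U+O(\delta^2)$. Lemma \ref{lem:gauss}, applied with $N$ and with $3N$, shows that the function $g$ of Lemma \ref{lem:ode} satisfies
\begin{equation}\label{eq:g}
g=2\bar w-\bar w^3+o(1)=1+\rmi U+O(\delta^2)+o(1).
\end{equation}
Since $u$, $v$ and $a-1$ are $o(1)$, while $g$ and $k$ are bounded, \eqref{eq:ode} becomes
\[
\dot s=\Re g+o(1),\qquad
\dot U=\sqrt{2N}\,V\big(\Re g+o(1)\big),\qquad
\dot V=\sqrt{2N}\,\big(\Im g+o(1)\big).
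\]
By \eqref{eq:g}, $\dot s\geq1/2$ on $T$ if $\delta$ is small and $N$ is large. Then $W_\varepsilon$ has no zeros in $T$, and its orbits, parametrised by $s$, are the solutions of
\[
\frac{\rmd U}{\rmd s}=\sqrt{2N}\,\big(V+O(\delta^2)+o(1)\big),\qquad
\frac{\rmd V}{\rmd s}=\sqrt{2N}\,\big(U+O(\delta^2)+o(1)\big).
\]
Adding and subtracting, we obtain \eqref{eq:saddle} with $\mu=\sqrt{2N}$ and smooth functions $R_\pm=O(\delta^2)+o(1)$. We first fix $\delta$ so small that the first term is at most $\delta/2$ in modulus, and then take $N$ so large that the second is too.

Lemma \ref{lem:saddle} now provides a periodic orbit $s\mapsto P(s,u(s),v(s))$ in $T$, with $u$ and $v$ smooth and $\ell$-periodic. The embedded curves $s\mapsto P(s,\theta u(s),\theta v(s))$, $0\le\theta\le1$, join it to $\gamma$ inside $T$. As the $n$ tubes are disjoint, these isotopies combine to an isotopy of links.
\end{proof}

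\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:contact}, the link $\varphi_0(L)$ is isotopic in $M$ to a smooth Legendrian link $\Lambda$. Take $N$ as in Proposition \ref{prop}. The exponential series in \eqref{eq:G} converges uniformly for $p\in S^3$, so truncating it yields a polynomial $h$ that satisfies \eqref{eq:h}. The corresponding field \eqref{eq:F} is rational, and by Lemma \ref{lem:bateman} it is a null solution of Maxwell's equations with finite energy.

Let $K$ be the link from Proposition \ref{prop} and put $L_j(t)=\varphi_t^{-1}(K_j)$. By Lemma \ref{lem:lines}, this is a closed field line at time $t$, electric for $j\in I$ and magnetic for $j\notin I$. The links $\varphi_t^{-1}(K)$ form a smooth family, so each of them is ambient isotopic to $\varphi_0^{-1}(K)$. This link is ambient isotopic to $L$, because $K$ is isotopic to $\varphi_0(L)$ in $M$.
\end{proof}

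\section{Discussion}\label{sec:disc}

Along $\Lambda$, both $G_N$ and $2G_N-G_{3N}$ converge to $\varepsilon\bar b$, which is the function that is extended holomorphically in \cite{bode} (for the unit tangent field). The reason for taking two terms is the sign in \eqref{eq:g}. With $h=G_N$ we would find $g\approx1-\rmi U$, and the linear part of the field line equation would be a fast rotation, to which Lemma \ref{lem:saddle} does not apply. The polynomial $2w-w^3$ has the same value as $w$ at $w=1$ but the opposite derivative, and this turns the rotation into a saddle.

The construction is explicit apart from the choice of a large $N$. By \eqref{eq:G}, the coefficient of $z_1^{m_1}z_2^{m_2}$ in $G_N$ is
\[
\sqrt{\frac N{2\pi}}\ \frac{\rme^{-N}N^{m_1+m_2}}{m_1!\,m_2!}\ \sum_{j=1}^n\varepsilon_j\int_0^{\ell_j}\overline{b_j\,\gamma_{j,1}^{m_1}\,\gamma_{j,2}^{m_2}}\ \rmd s,
\]
where $\gamma_j=(\gamma_{j,1},\gamma_{j,2})$. Condition \eqref{eq:h} leaves room for small errors in these numbers. We have not estimated how large $N$ must be for a given link, and it would be interesting to bound the smallest possible degree of $h$ in terms of the crossing number.

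The interpolation argument of \cite{bode} gives one piece of information, not needed for Theorem \ref{thm:main}, that ours does not. It realises a given real analytic Legendrian link exactly, whereas our periodic orbits lie within distance $O(N^{-1/2})$ of a given smooth one. In particular, we make no claim about the solvability of the linear system in \cite{bode2}, which prescribes the curves exactly.

\begin{thebibliography}{99}

\bibitem{bateman} H. Bateman, \textit{The Mathematical Analysis of Electrical and Optical Wave-Motion}, Cambridge University Press, 1915.

\bibitem{bode} B. Bode, \textit{Stable knots and links in electromagnetic fields}, Comm. Math. Phys. \textbf{387} (2021), 1757--1770; arXiv:2102.12298.

\bibitem{bode2} B. Bode, \textit{Totally tangential $\mathbb{C}$-links and electromagnetic knots}, arXiv:2409.20357.

\bibitem{bps} B. Bode and D. Peralta-Salas, \textit{The topology of stable electromagnetic structures and Legendrian fields on the 3-sphere}, arXiv:2302.01043.

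\bibitem{bpu} D. Borthwick, T. Paul and A. Uribe, \textit{Legendrian distributions with applications to relative Poincar\'e series}, Invent. Math. \textbf{122} (1995), 359--402.

\bibitem{burns} D. Burns and E. L. Stout, \textit{Extending functions from submanifolds of the boundary}, Duke Math. J. \textbf{43} (1976), 391--404.

\bibitem{dennis} M. R. Dennis, R. P. King, B. Jack, K. O'Holleran and M. J. Padgett, \textit{Isolated optical vortex knots}, Nature Phys. \textbf{6} (2010), 118--121.

\bibitem{eps} A. Enciso and D. Peralta-Salas, \textit{Knots and links in steady solutions of the Euler equation}, Ann. of Math. \textbf{175} (2012), 345--367.

\bibitem{geiges} H. Geiges, \textit{An Introduction to Contact Topology}, Cambridge University Press, 2008.

\bibitem{kedia} H. Kedia, I. Bialynicki-Birula, D. Peralta-Salas and W. T. M. Irvine, \textit{Tying knots in light fields}, Phys. Rev. Lett. \textbf{111} (2013), 150404.

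\bibitem{nagel} A. Nagel, \textit{Smooth zero sets and interpolation sets for some algebras of holomorphic functions on strictly pseudoconvex domains}, Duke Math. J. \textbf{43} (1976), 323--348.

\bibitem{paoletti} R. Paoletti, \textit{A note on scaling asymptotics for Bohr--Sommerfeld Lagrangian submanifolds}, arXiv:0709.3395.

\bibitem{ranada} A. F. Ra\~nada, \textit{A topological theory of the electromagnetic field}, Lett. Math. Phys. \textbf{18} (1989), 97--106.

\bibitem{rudin} W. Rudin, \textit{Peak-interpolation sets of class $C^1$}, Pacific J. Math. \textbf{75} (1978), 267--279.

\bibitem{rudolph} L. Rudolph, \textit{Totally tangential links of intersection of complex plane curves with round spheres}, in: Topology '90, de Gruyter, 1992, 343--349.

\end{thebibliography}

\end{document}
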